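\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}[1]{\sup_{#1}{}^{+}}

\begin{document}
\title[The noncommutative spherical maximal inequality]{A short proof of the noncommutative spherical maximal inequality for action of rank one Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=SO^0(n,1)$, $n>2$, act on a von Neumann algebra $(\M,\tau)$ by trace-preserving $*$-automorphisms. Hong and Ray proved that the spherical averages $(\sigma_t)_{t\geq1}$ satisfy a maximal inequality on $L_p(\M)$ for $p>n/(n-1)$. We give a short proof of this theorem by decomposing the averages dyadically in the frequency dual to $u=\log\sinh^2(t/2)$. In this variable the pieces are dominated by ergodic averages of the horocycle flow, and the spherical functions have an explicit Fourier transform. The argument needs no fractional integrals, square functions or asymptotic expansions of spherical functions. It covers all radii $t>0$ and all simple Lie groups of real rank one with finite center and $\dim G/K>2$.
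\end{abstract}

\maketitle

\section{Introduction}

Since the work of Birkhoff and Wiener, pointwise ergodic theorems have been closely tied to maximal inequalities. For averages over spheres, which are singular measures, the model result is Stein's theorem \cite{St76}: the spherical maximal operator on $\R^n$, $n\geq3$, is bounded on $L_p$ when $p>n/(n-1)$. As $\R^n$ is amenable, this inequality passes to measure-preserving actions by transference.

Such a transference is not available for large spheres in a simple Lie group. Nevo \cite{Ne94,Ne97} and Nevo and Stein \cite{NS97} nevertheless obtained the same range of exponents for actions of groups of real rank one, with $n=\dim G/K>2$. Their proofs use square functions, fractional integration in the radius and fine estimates of spherical functions. Later Bowen and Nevo \cite{BN19} found a geometric proof for the easier averages over balls and shells of fixed width, by comparing them with averages along horocycles.

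For actions on von Neumann algebras, the basic strong type inequality is the Dunford--Schwartz theorem of Junge and Xu \cite{JX07}. Hong \cite{Ho17} treated Euclidean spheres in this setting, and Hong and Ray \cite{HR25} adapted the method of Nevo and Stein to actions of $SO^0(n,1)$. The purpose of this note is to give a short proof of their result \cite[Theorem 1.1]{HR25}, which is the following statement with the supremum restricted to $t\geq 1$. The notation is explained in Sections~\ref{prelims} and~\ref{spheres}.

\begin{thm}[Maximal inequality for spherical averages]\label{main}
Let $G=SO^0(n,1)$ with $n>2$, and let $(\M,\tau,G,\pi)$ be a $W^*$-dynamical system. If $\frac{n}{n-1}<p\leq\infty$, then
\[
\Big\|\supp{t>0}\pi(\sigma_t)x\Big\|_p\leq C_{n,p}\|x\|_p,\qquad x\in L_p(\M).
\]
\end{thm}

The proof rests on a choice of variable. We regard $\pi(\sigma_t)$ as a function of $u=\log\sinh^2(t/2)\in\R$ and split this function into pieces $T_j$ of frequency about $2^j$. A unit interval in $u$ corresponds to an interval $[R/\sqrt e,R]$ of the horocycle flow, so the maximal norm of $T_j$ on $L_q$ is $O(2^j)$ for every $q>1$. In the same variable, the Fourier transform of a spherical function is a quotient of Gamma functions, which is $O(|\xi|^{-n/2})$ uniformly over the spectrum. By the triangle inequality, the maximal norm of $T_j$ on $L_2$ is then $O(2^{j(1-n/2)})$. Interpolating and summing a geometric series gives the theorem.

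This replaces the analytic families of fractional integrals, the $g$-functions, the Harish-Chandra expansion and the separate maximal estimates for the principal and complementary series in \cite{NS97,HR25}. We quote only the Junge--Xu theorem for a flow, basic properties of the maximal norm, the spectral theorem for $(G,K)$ and classical formulas for special functions.

Several ideas are borrowed. The comparison with horocycles is due to Bowen and Nevo \cite{BN19}. Bounding a maximal function by an integral of Mellin transforms is the method of Cowling and Mauceri \cite{CM79,CM85} for Stein's theorem. Interpolating dyadic pieces between an $L_2$ gain and a Hardy--Littlewood bound follows Rubio de Francia \cite{RdF86}, although we decompose in the radial variable rather than in space. The Mellin transform of the hypergeometric function is classical. What is added here is the uniform bound of Lemma~\ref{mellin}, and the observation that one variable serves both estimates.

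The argument applies without change to the other groups of rank one, an extension indicated in \cite{HR25}.

\begin{thm}\label{rankone}
Theorem~\ref{main} holds for every connected simple Lie group $G$ of real rank one with finite center such that $n=\dim G/K>2$, with a constant depending only on $G$ and $p$.
\end{thm}

The results of \cite{HR25} on higher rank groups assume a spectral gap. They are independent of Theorem~\ref{main} and are not discussed here.

The paper is arranged as follows. Section~\ref{prelims} states what we need from noncommutative integration. Section~\ref{spheres} sets up the spherical averages and proves the horocycle bound, and Section~\ref{L2} contains the $L_2$ estimate. Theorems~\ref{main} and~\ref{rankone} are proved in Sections~\ref{proofmain} and~\ref{general}.

\section{Preliminaries}\label{prelims}

\subsection{Noncommutative $L_p$-spaces and maximal norms}
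Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$, and $L_p(\M)$ is the associated space with norm $\|x\|_p=\tau(|x|^p)^{1/p}$, where $L_\infty(\M)=\M$. This includes the noncommutative probability spaces considered in \cite{HR25}. For a family $(x_i)_{i\in I}$ in $L_p(\M)$ one sets
\[
\Big\|\supp{i\in I}x_i\Big\|_p=\inf\Big\{\|A\|_{2p}\,\sup_i\|y_i\|_\infty\,\|B\|_{2p}\ :\ x_i=Ay_iB\ \text{ for all } i\Big\}.
\]
This is the norm of a Banach space $L_p(\M;\ell_\infty(I))$. For $p=\infty$ it equals $\sup_i\|x_i\|_\infty$. We use the following standard properties; see \cite[Section 2]{JX07}.
\begin{enumerate}[label=(M\arabic*)]
\item The norm of a family is the supremum of the norms of its finite subfamilies.
\item If the $x_i$ are self-adjoint and $-A\leq x_i\leq A$ for all $i$, then $\|\sup_i^+x_i\|_p\leq\|A\|_p$.
\item For scalars $|c_i|\leq1$ we have $\|\sup_i^+c_ix\|_p\leq\|x\|_p$. Indeed, the polar decomposition $x=w|x|$ gives $c_ix=(w|x|^{1/2})\,c_i\,|x|^{1/2}$.
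\item The spaces $L_p(\M;\ell_\infty)$, $1\leq p\leq\infty$, form a complex interpolation scale \cite[Proposition 2.5]{JX07}. Thus a linear map with norm at most $N_k$ from $L_{p_k}(\M)$ to $L_{p_k}(\M;\ell_\infty)$, $k=0,1$, has norm at most $N_0^{1-\theta}N_1^\theta$ at the exponent $p$ given by $\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$.
\end{enumerate}
For finite $I$ the maximal norm lies between $\max_i\|x_i\|_p$ and $\sum_i\|x_i\|_p$. Limits and Bochner integrals in $L_p(\M;\ell_\infty(I))$ can then be taken coordinatewise.

\subsection{Dynamical systems and the ergodic theorem for flows}
A $W^*$-dynamical system $(\M,\tau,G,\pi)$ is a weak$^*$ continuous action $\pi$ of a locally compact group $G$ by $\tau$-preserving $*$-automorphisms of $\M$. For $p<\infty$ it induces a strongly continuous action by positive isometries of $L_p(\M)$. If $\mu$ is a probability measure on $G$, then $\pi(\mu)=\int_G\pi(g)\,d\mu(g)$ is a positive contraction on every $L_p(\M)$.

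The only ergodic theorem that we use is the continuous time form of \cite[Theorem 0.1(i)]{JX07}.

\begin{thm}[{\cite[Section 4]{JX07}}]\label{JX}
Let $(\M,\tau,\R,\alpha)$ be a $W^*$-dynamical system and $1<q<\infty$. For every $x\in L_q(\M)_+$ there is $B\in L_q(\M)_+$ such that $\|B\|_q\leq C_q\|x\|_q$ and
\[
\frac1R\int_0^R\alpha(v)x\,dv\leq B\qquad\text{for all }R>0.
\]
\end{thm}

\section{Averages over spheres for $SO^0(n,1)$}\label{spheres}

\subsection{Spheres and horocycles}
Let $G=SO^0(n,1)$ be the identity component of the group preserving $x_1^2+\dots+x_n^2-x_{n+1}^2$. Let $K=SO(n)$ be the stabilizer of the last basis vector, with Haar probability measure $m_K$. In terms of the matrix units $e_{ij}$, put $a_t=\exp t(e_{1,n+1}+e_{n+1,1})$. The spherical averages are
\[
\sigma_t=m_K*\delta_{a_t}*m_K,\qquad t>0.
\]
An element $g\in G$ belongs to $Ka_tK$ exactly when $g_{n+1,n+1}=\cosh t$.

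The matrix $X=e_{21}-e_{12}+e_{1,n+1}+e_{n+1,1}$ lies in the Lie algebra of $G$ and satisfies $X^3=0$. The last diagonal entry of $h_v=\exp(vX)$ is $1+v^2/2$. Hence
\begin{equation}\label{horo}
h_v\in Ka_tK\qquad\text{for } v=2\sinh(t/2).
\end{equation}
We now write
\[
e^u=\sinh^2(t/2),\qquad S(u)=\pi(\sigma_t),\qquad P=\pi(m_K).
\]
As $t$ runs over $(0,\infty)$, the variable $u$ runs over $\R$, and \eqref{horo} gives
\begin{equation}\label{Su}
S(u)=P\,\pi(h_{2e^{u/2}})\,P.
\end{equation}
In particular, $u\mapsto S(u)x$ is bounded and continuous in $L_p(\M)$ for $p<\infty$.

\subsection{Dyadic decomposition in the radius}
We use the Fourier transform $\widehat f(\xi)=\int_\R f(u)e^{-iu\xi}\,du$. Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define real Schwartz functions $k_j$ by
\[
\widehat{k_0}=\chi,\qquad \widehat{k_j}(\xi)=\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)\quad(j\geq1),
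\]
and set
\[
T_j(u)x=\int_\R k_j(w)\,S(u-w)x\,dw.
\]
The partial sums $\sum_{j=0}^Nk_j=2^Nk_0(2^N\,\cdot\,)$ form an approximate identity. Therefore, for $p<\infty$, $x\in L_p(\M)$ and each $u\in\R$,
\begin{equation}\label{sum}
S(u)x=\sum_{j\geq0}T_j(u)x\qquad\text{in }L_p(\M).
\end{equation}
By (M1), it is enough to estimate maximal norms over a finite set $J\subset\R$ of values of $u$. We fix such a set from now on. No constant will depend on $J$, on $j$ or on the dynamical system.

\begin{prop}\label{Lq}
For $1<q<\infty$, $j\geq0$ and $x\in L_q(\M)$,
\[
\Big\|\supp{u\in J}T_j(u)x\Big\|_q\leq C_q\,2^j\|x\|_q.
\]
\end{prop}

\begin{proof}
Writing $x$ as a linear combination of four positive elements, we may assume $x\geq0$. Apply Theorem~\ref{JX} to the flow $\pi(h_v)$ and the element $Px$, and let $B$ be the resulting majorant. Given $r\in\R$, put $R=2e^{(r+1)/2}$. By \eqref{Su} and the substitution $v=2e^{u/2}$,
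\[
\int_r^{r+1}S(u)x\,du=P\int_{R/\sqrt e}^{R}\pi(h_v)Px\,\frac{2\,dv}{v}\leq2\sqrt e\,PB.
\]
Since $k_0$ is a Schwartz function, $|k_j(w)|\leq C2^j(1+|w|)^{-2}$. Cutting the integral that defines $T_j(u)x$ into unit intervals, we get for every $u$
\[
\pm T_j(u)x\leq\sum_{l\in\mathbb Z}\ \sup_{[l,l+1]}|k_j|\int_l^{l+1}S(u-w)x\,dw\leq C2^j\,PB.
\]
As $\|PB\|_q\leq C_q\|x\|_q$, the result follows from (M2).
\end{proof}

\subsection{Spherical functions and the spectral theorem}
Put $\rho=(n-1)/2$. For $z\in\mathbb C$, the spherical function $\varphi_z$ is the smooth even solution of
\[
\varphi''+(n-1)\coth t\;\varphi'=(z^2-\rho^2)\varphi,\qquad\varphi(0)=1.
\]
In the variable $y=\sinh^2(t/2)$, the differential operator on the left becomes
\begin{equation}\label{ode}
y(1+y)\frac{d^2}{dy^2}+\Big(\frac n2+(1+2\rho)y\Big)\frac{d}{dy}.
\end{equation}
The equation is thus hypergeometric, and we obtain the familiar formula (see \cite{Ko84})
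\begin{equation}\label{hyp}
\Phi_z(u):=\varphi_z(t)={}_2F_1\big(\rho+z,\,\rho-z;\,\tfrac n2;\,-e^u\big).
\end{equation}

The bounded real-valued spherical functions are the $\varphi_z$ with
\[
z\in\Sigma:=\{i\lambda:\lambda\geq0\}\cup(0,\rho],
\]
and they satisfy $|\varphi_z|\leq1$. They give the hermitian characters of the commutative algebra $L_1(K\backslash G/K)$ \cite[Chapter IV]{He84}. We use the spectral theorem for this algebra in its standard form (see \cite[Section 3]{Ne94}). For any continuous unitary representation $\pi$ of $G$ there is a projection-valued measure $E$ on $\Sigma$, with $E(\Sigma)=\pi(m_K)$, such that $\pi(\sigma_t)=\int_\Sigma\varphi_z(t)\,dE(z)$ for all $t$. On the Hilbert space $L_2(\M)$ this reads
\begin{equation}\label{spec}
S(u)=\int_\Sigma\Phi_z(u)\,dE(z).
\end{equation}

\section{$L_2$-bound for the dyadic pieces}\label{L2}

The following lemma is the only estimate of spherical functions that we need.

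\begin{lem}\label{mellin}
For every $z\in\Sigma$ the derivative $\Phi_z'$ is integrable on $\R$, and
\[
\big|\widehat{\Phi_z'}(\xi)\big|\leq C|\xi|^{1-n/2}\qquad(|\xi|\geq1),
\]
with $C$ independent of $z$.
\end{lem}

\begin{proof}
Since $\Phi_\rho=1$, we may assume $z\neq\rho$. Put $a=\rho+z$, $b=\rho-z$ and $c=n/2$, so that $\operatorname{Re}a>0$ and $0<\operatorname{Re}b<c$. With $y=e^u$, Euler's integral for \eqref{hyp} is
\[
\Phi_z(u)=\frac{\Gamma(c)}{\Gamma(b)\Gamma(c-b)}\int_0^1r^{b-1}(1-r)^{c-b-1}(1+ry)^{-a}\,dr.
\]
Differentiating in $y$, we find
\[
\widehat{\Phi_z'}(\xi)=\frac{-a\,\Gamma(c)}{\Gamma(b)\Gamma(c-b)}\int_0^1r^{b}(1-r)^{c-b-1}\int_0^\infty\frac{y^{-i\xi}\,dy}{(1+ry)^{a+1}}\,dr.
\]
The double integral converges absolutely, which also shows that $\Phi_z'\in L_1(\R)$. The inner integral is a beta integral, equal to $r^{i\xi-1}\Gamma(1-i\xi)\Gamma(a+i\xi)/\Gamma(a+1)$. The remaining integral in $r$ equals $\Gamma(b+i\xi)\Gamma(c-b)/\Gamma(c+i\xi)$. Hence
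\begin{equation}\label{gamma}
\widehat{\Phi_z'}(\xi)=-\frac{\Gamma(c)\,\Gamma(1-i\xi)}{\Gamma(c+i\xi)}\cdot\frac{\Gamma(a+i\xi)\,\Gamma(b+i\xi)}{\Gamma(a)\,\Gamma(b)}.
\end{equation}

Stirling's formula says that for fixed $\kappa>0$,
\begin{equation}\label{stirling}
|\Gamma(\kappa+is)|\asymp(\kappa+|s|)^{\kappa-1/2}e^{-\pi|s|/2},\qquad s\in\R.
\end{equation}
So the first quotient in \eqref{gamma}, which does not depend on $z$, is $O(|\xi|^{1-n/2})$. It remains to show that the second is bounded uniformly in $z$ and $\xi$.

If $z$ is real, then $a,b>0$ and the second quotient has modulus at most $1$, because $|\Gamma(\kappa+i\xi)|\leq\Gamma(\kappa)$ for $\kappa>0$. If $z=i\lambda$, let $g(s)$ be the right side of \eqref{stirling} with $\kappa=\rho$. The modulus of the second quotient is then comparable to
\[
\frac{g(\lambda+\xi)\,g(\lambda-\xi)}{g(\lambda)^2}.
\]
The function $\log g$ is even. Its derivative on $(0,\infty)$ is $\frac{\rho-1/2}{\rho+s}-\frac\pi2$, which is negative and nonincreasing since $\rho\geq\frac12$. Thus $\log g$ is concave on $\R$, and the displayed ratio is at most $1$.
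\end{proof}

\begin{prop}\label{L2bound}
For $j\geq1$ and $x\in L_2(\M)$,
\[
\Big\|\supp{u\in J}T_j(u)x\Big\|_2\leq C\,2^{j(1-n/2)}\|x\|_2.
\]
\end{prop}

\begin{proof}
For $|\xi|\geq1$ define
\[
m_z(\xi)=\frac{\widehat{\Phi_z'}(\xi)}{i\xi},\qquad M(\xi)=\int_\Sigma m_z(\xi)\,dE(z).
\]
By Lemma~\ref{mellin}, the operator $M(\xi)$ has norm at most $C|\xi|^{-n/2}$ on $L_2(\M)$. By dominated convergence, $\xi\mapsto M(\xi)x$ is continuous.

The function $\widehat{k_j}$ is bounded by $1$ and supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. Hence $k_j=f_j'$, where $f_j$ is the Schwartz function with $\widehat{f_j}(\xi)=\widehat{k_j}(\xi)/(i\xi)$. Integration by parts and Fourier inversion give
\[
(k_j*\Phi_z)(u)=(f_j*\Phi_z')(u)=\frac1{2\pi}\int_\R\widehat{k_j}(\xi)\,m_z(\xi)\,e^{iu\xi}\,d\xi.
\]
Integrate this identity against the finite measures $\langle E(\cdot)x,x'\rangle$, $x'\in L_2(\M)$. By \eqref{spec} and Fubini's theorem,
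\[
T_j(u)x=\frac1{2\pi}\int_\R e^{iu\xi}\,\widehat{k_j}(\xi)\,M(\xi)x\,d\xi.
\]
The integrand depends on $u$ only through the scalar $e^{iu\xi}$. The triangle inequality in $L_2(\M;\ell_\infty(J))$ and (M3) therefore yield
\[
\Big\|\supp{u\in J}T_j(u)x\Big\|_2\leq\frac1{2\pi}\int_\R|\widehat{k_j}(\xi)|\,\|M(\xi)x\|_2\,d\xi\leq C\,2^{j(1-n/2)}\|x\|_2.\qedhere
\]
\end{proof}

\section{The maximal inequality for $SO^0(n,1)$, $n>2$}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\frac n{n-1}<p\leq2$. For $1<q<p$ define $\theta\in(0,1]$ by $\frac1p=\frac{1-\theta}q+\frac\theta2$. As $q\to1$, the number $\theta$ tends to $2(1-\frac1p)$, which exceeds $\frac2n$. Fix $q$ so close to $1$ that $\delta=\frac{n\theta}2-1>0$. Interpolating between Propositions~\ref{Lq} and~\ref{L2bound} by (M4), we obtain for $j\geq1$
\[
\Big\|\supp{u\in J}T_j(u)x\Big\|_p\leq C\,2^{j(1-\theta)}\,2^{j\theta(1-n/2)}\|x\|_p=C\,2^{-j\delta}\|x\|_p.
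\]
The same bound holds for $j=0$, by Proposition~\ref{Lq} with exponent $p$. Summing over $j$ and using \eqref{sum}, we get
\[
\Big\|\supp{u\in J}S(u)x\Big\|_p\leq C_{n,p}\|x\|_p.
\]
For $p=\infty$ this inequality holds with constant $1$, since each $S(u)$ is a contraction. The range $2<p<\infty$ follows from the cases $p=2$ and $p=\infty$ by (M4). Finally, $J$ was an arbitrary finite set, so (M1) completes the proof.
\end{proof}

\section{Other simple Lie groups of rank one}\label{general}

Let $G$ be as in Theorem~\ref{rankone}. Let $\Theta$ be the Cartan involution associated with the maximal compact subgroup $K$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Fix a line $\mathfrak a\subset\mathfrak p$, let $\beta$ be the longest positive restricted root, and choose $H\in\mathfrak a$ with $\beta(H)=1$. Put $a_t=\exp(tH)$ and $\sigma_t=m_K*\delta_{a_t}*m_K$. Any other normalization of the metric on $G/K$ only rescales $t$. With $d=\dim\mathfrak g_\beta\geq1$ and $d'=\dim\mathfrak g_{\beta/2}\geq0$, we have
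\[
n=1+d+d',\qquad\rho=\frac d2+\frac{d'}4,
\]
where $\rho$ is the value at $H$ of the half sum of the positive roots.

\begin{proof}[Proof of Theorem~\ref{rankone}]
The description of $\Sigma$ and the spectral theorem \eqref{spec} hold for every such $G$, with this value of $\rho$. Apart from these, the proof of Theorem~\ref{main} used only the inequalities $\frac12\leq\rho<\frac n2$, formula \eqref{hyp}, and a one-parameter subgroup satisfying \eqref{horo}. The inequalities are clear.

If the metric is normalized so that $H$ has length one, the radial part of the Laplacian is
\[
\frac{d^2}{dt^2}+\Big(d\coth t+\frac{d'}2\coth\frac t2\Big)\frac d{dt};
\]
see \cite[Chapter II]{He84}. The substitution $y=\sinh^2(t/2)$ turns this operator into \eqref{ode}, so \eqref{hyp} holds.

For \eqref{horo} we use an embedded copy of $\mathfrak{sl}_2(\R)$, as in \cite[Section 5]{BN19}. Choose $X\in\mathfrak g_\beta$ with $[X,-\Theta X]=2H$. The assignment
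\[
e_{12}\mapsto X,\qquad e_{21}\mapsto-\Theta X,\qquad e_{11}-e_{22}\mapsto2H
\]
defines a homomorphism $\mathfrak{sl}_2(\R)\to\mathfrak g$ that maps $\mathfrak{so}(2)$ into $\mathfrak k$. Comparing Hilbert--Schmidt norms in $SL_2(\R)$ shows that
\[
\begin{pmatrix}1&v\\0&1\end{pmatrix}\in SO(2)\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}SO(2)\qquad\text{when }2+v^2=2\cosh t,
\]
that is, for $v=2\sinh(t/2)$. This relation lifts to the universal cover of $SL_2(\R)$, because the kernel of the covering lies in the one-parameter subgroup generated by $\mathfrak{so}(2)$. Mapping it into $G$ gives \eqref{horo} for $h_v=\exp(vX)$.
\end{proof}

\end{document}
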